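\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Conventions and Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cN}{\mathcal{N}}
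\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{Affine Pavings of Nakajima Quiver Varieties of Dynkin Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Nakajima quiver variety of Dynkin type is paved by affine spaces. So are its Lagrangian core, all other fibers of the map to the affine quiver variety, and the graded and cyclic quiver varieties. The proof deletes one vertex of the diagram at a time, and a single module of type $E_8$ needs an additional geometric argument. We also pave the equivariant Hilbert schemes of the plane for the binary tetrahedral and octahedral groups.
\end{abstract}

\maketitle
\tableofcontents

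\section{Introduction}

An affine paving of a complex variety $X$ is a chain of closed subvarieties
$$\varnothing=X_0\subset X_1\subset\cdots\subset X_d=X$$
whose successive differences, the cells, are affine spaces. The closures of the cells then form a basis of both the Chow groups and the integral Borel--Moore homology, see \cite[\S1]{DLP}.

Pavings are known for Springer fibers of classical groups \cite{DLP} and for quiver Grassmannians of Dynkin quivers \cite{CEFR}. Flags of subrepresentations of a Dynkin quiver are the subject of Maksimau \cite{Mak}, who paves them in types $A$ and $D$, and of Zhou \cite{Zhou}, who addresses type $E$. In both papers a flag variety is viewed as a Grassmannian of submodules over an algebra with relations. Starting from \cite{Zhou}, we ask the same question for the preprojective algebra. Its Grassmannians lead to Nakajima's quiver varieties \cite{Nak94,Nak98}
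$$\pi\colon\fM(\bv,\bw)\longrightarrow\fM_0(\bv,\bw),\qquad \fL(\bv,\bw)=\pi^{-1}(0),$$
which play the role of the Springer resolution and its fibers for quantum affine algebras. All quiver Grassmannians of Dynkin quivers occur among their torus fixed loci (Remark \ref{rem:consequences}).

Nakajima \cite[\S7]{Nak01} proved that these varieties have the homological properties of paved varieties. His proof uses a decomposition of the diagonal and produces no cells. In type $A$, cells come from a torus action with finitely many fixed points. In type $D$ the fixed loci are still small \cite{Nak03}. In type $E$ they are large, and their Betti numbers were found by computer \cite{Nak10}. To our knowledge the existence of pavings was open in type $E$. Let $T_{\bw}$ be a maximal torus of the framing group $\prod_i\GL_{w_i}$.

\begin{theorem}\label{thm:intro}
Let $\Delta$ be a Dynkin diagram of type $A$, $D$ or $E$, and let $\bv,\bw$ be arbitrary dimension vectors. The following varieties have affine pavings:
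\begin{enumerate}[(1)]
\item the quiver variety $\fM(\bv,\bw)$ and every fiber of $\pi$, in particular $\fL(\bv,\bw)$;
\item the fixed loci $\fM(\bv,\bw)^A$ and $\fL(\bv,\bw)^A$ for every subgroup $A\subseteq T_{\bw}\times\CC^*$, in particular the graded and cyclic quiver varieties $\fM^\bullet$ and $\fL^\bullet$ of \cite{Nak04};
\item the Grassmannian of graded submodules of any finite-dimensional graded projective module over the preprojective algebra of $\Delta$.
\end{enumerate}
\end{theorem}

In affine type we obtain a partial result. Gyenge--N\'emethi--Szendr\H{o}i \cite{GNS} decomposed the equivariant Hilbert schemes of type $D$ into affine spaces, and the question for type $E$ is raised in \cite{BGS2}.

\begin{theorem}\label{thm:introaffine}
Let $\Gamma\subset\SL_2(\CC)$ be a finite subgroup which is not binary icosahedral. Then $\Hilb^n(\CC^2)^\Gamma$ has an affine paving for every $n$. More generally, for the McKay diagram of $\Gamma$, the varieties $\fM(\bv,\bw)$ and $\fL(\bv,\bw)$ have affine pavings whenever $\bw$ is supported on extending vertices.
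\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Type & Earlier work & Affine paving\\ \hline
$A$ & isolated torus fixed points & classical\\ \hline
$D$ & Betti numbers by tableaux \cite{Nak03} & Theorem \ref{thm:intro}\\ \hline
$E_6,E_7,E_8$ & Betti numbers by computer \cite{Nak10} & Theorem \ref{thm:intro}\\ \hline
$\tilde D$, Hilbert schemes & cells indexed by Young walls \cite{GNS} & \cite{GNS}, Theorem \ref{thm:introaffine}\\ \hline
$\tilde E_6,\tilde E_7$, Hilbert schemes & question in \cite{BGS2} & Theorem \ref{thm:introaffine}\\ \hline
$\tilde E_8$, Hilbert schemes & question in \cite{BGS2} & not settled here\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Earlier work on quiver varieties and the results of this article.}
\end{table}

The article is organized as follows. Section \ref{sec:prelim} collects facts about graded preprojective modules. Section \ref{sec:main} contains the two statements behind our induction, Theorems \ref{thm:main1} and \ref{thm:main2}. The induction in \cite{CEFR,Zhou} runs along non-split short exact sequences, whereas ours runs over the vertices of the diagram. If we prescribe a submodule at one vertex $e$, the remaining choices form a variety of the same kind for the diagram $\Delta\setminus\{e\}$. For a suitable $e$ the dimension vector already determines the submodule at $e$, with one exception, the projective module at the branch vertex of $E_8$. This proves Theorem \ref{thm:intro} in Section \ref{sec:Dynkin}, apart from the exception. The exception leads to a family of varieties of type $E_7$ over $\mathbb{P}^1$ with three special fibers, which we pave in Section \ref{sec:E8}. Theorem \ref{thm:introaffine} is proved in Section \ref{sec:affine}.

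\begin{notation}
Varieties are defined over $\CC$ and may be reducible or empty. All subvarieties, fibers and fiber products carry the reduced structure. An $\alpha$-partition is a finite partition whose pieces can be ordered so that all initial unions are closed. A variety is paved if the pieces of some $\alpha$-partition are. Products of paved varieties are paved, and so are unions of connected components of a paved variety. An affine bundle is a torsor under a vector bundle. By the Quillen--Suslin theorem it is trivial over an affine space, so pavings lift along affine bundles. Diagrams of type $E$ are numbered as in Bourbaki: the vertices $1,3,4,5,\ldots$ form a path, and $2$ is joined to $4$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded preprojective modules}
Let $\Delta$ be a disjoint union of Dynkin diagrams of type $ADE$. We write $i\sim j$ for adjacent vertices. Replace each edge by two opposite arrows $a,\bar a$, and choose signs with $\varepsilon(\bar a)=-\varepsilon(a)$. The preprojective algebra $\Pi$ is the path algebra of this quiver modulo $\sum_a\varepsilon(a)\bar aa=0$. It is graded by path length.

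Until Section \ref{sec:affine}, and unless we say otherwise, a \emph{module} is a finite-dimensional graded $\Pi$-module $M=\bigoplus M_{i,n}$, where $i$ is a vertex and $n\in\mathbb{Z}$ is the degree. Submodules are graded, and $\Hom$ and $\Ext^1$ are taken in the category of graded modules. We put
$$M\langle2\rangle_{i,n}=M_{i,n-2},\qquad e_iM=\bigoplus_nM_{i,n},\qquad M_{\geqslant m}=\bigoplus_{i,\;n\geqslant m}M_{i,n}.$$
We call $M$ \emph{thin} if $\dim M_{i,n}\leqslant1$ for all $(i,n)$. The variety of all submodules is the disjoint union
$$\Gr(M)=\bigsqcup_{\bff}\Gr_{\bff}(M)$$
over the graded dimension vectors $\bff=(f_{i,n})$.

Let $S(i,n)$ be the simple module at $(i,n)$, with projective cover $P(i,n)$ and injective hull $I(i,n)$. We use the following standard facts, see \cite[\S6.5]{Gab} and \cite{BBK}. Here $\Delta$ is connected with Coxeter number $h$.
\begin{enumerate}[(P1)]
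\item Projective and injective modules coincide. More precisely, $P(i,n)\cong I(i^*,n+h-2)$ for an involution $i\mapsto i^*$, which is the identity in type $E_7$. The socle of $P(i,n)$ is its component of highest degree $n+h-2$.
\item $\dim P(i,0)_{j,n}=\dim P(j,0)_{i,n}=\dim I(i,0)_{j,-n}$.
\item The numbers $p_{j,n}=\dim P(i,0)_{j,n}$ satisfy $p_{j,0}=\delta_{ij}$ and
$$p_{j,n}-\sum_{k\sim j}p_{k,n-1}+p_{j,n-2}=0\qquad(1\leqslant n\leqslant h-1).$$
\end{enumerate}
The $p_{j,n}$ are the starting functions of Auslander--Reiten theory. Table \ref{table:start} lists those we need in type $E$. It can be checked by hand from (P3).

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l|l|}
\hline
$j$ & $E_6$, $e=6$ & $E_7$, $e=7$ & $E_8$, $e=8$\\ \hline
$1$ & $4,10$ & $5,11$ & $6,12,16,22$\\
$2$ & $3,7$ & $4,8,12$ & $5,9,13,15,19,23$\\
$3$ & $3,5,9$ & $4,6,10,12$ & $5,7,11,13,15,17,21,23$\\
$4$ & $2,4,6,8$ & $3,5,7,9,11,13$ & $4,6,8,10,12,\mathbf{14},\mathbf{14},16,18,20,22,24$\\
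$5$ & $1,5,7$ & $2,6,8,10,14$ & $3,7,9,11,13,15,17,19,21,25$\\
$6$ & $0,6$ & $1,7,9,15$ & $2,8,10,12,16,18,20,26$\\
$7$ & & $0,8,16$ & $1,9,11,17,19,27$\\
$8$ & & & $0,10,18,28$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{The degrees of a homogeneous basis of $e_jP(e,0)$.}\label{table:start}
\end{table}

\subsection{Ext-vanishing}
For modules $M,N$, let $C^\bullet(M,N)$ be the complex
$$\bigoplus_{i,n}\Hom_\CC(M_{i,n},N_{i,n})\xrightarrow{d^0}\bigoplus_{a\colon i\to j,\;n}\Hom_\CC(M_{i,n},N_{j,n+1})\xrightarrow{d^1}\bigoplus_{i,n}\Hom_\CC(M_{i,n},N_{i,n+2})$$
with $(d^0u)_a=N_au-uM_a$ and $d^1c=\sum_a\varepsilon(a)(N_{\bar a}c_a+c_{\bar a}M_a)$. It is exact in each variable, so its cohomology $H^k(M,N)$ has long exact sequences. Under the trace pairing it is dual to $C^\bullet(N,M\langle2\rangle)$, and
\begin{equation}\label{eq:duality}
H^0=\Hom,\qquad H^1=\Ext^1,\qquad H^k(M,N)^*\cong H^{2-k}(N,M\langle2\rangle).
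\end{equation}
This is the graded form of \cite[Lemma 1 and its proof]{CB}. The Euler characteristic $\langle M,N\rangle$ of the complex depends only on the dimension vectors. For instance,
\begin{equation}\label{eq:euler}
\langle M,S(i,n)\rangle=\dim M_{i,n}-\sum_{j\sim i}\dim M_{j,n-1}+\dim M_{i,n-2}.
\end{equation}

The next lemma is a module-theoretic version of the ordering condition in Nakajima's product formula for $q,t$-characters \cite{Nak04}.

\begin{lemma}\label{lem:vanishing}
Let $P_1$ and $P_2$ be projective modules, generated in degrees $\leqslant n$ and $\geqslant n$ respectively. For all submodules $V\subseteq P_1$ and $W\subseteq P_2$,
$$H^1(W,P_1/V)=H^2(W,P_1/V)=0.$$
In particular $\Gr(P(i,n))$ is smooth.
\end{lemma}

\begin{proof}
For degree reasons $\Hom(P_1,P_2\langle2\rangle)=0$. The space $H^2(W,P_1/V)^*=\Hom(P_1/V,W\langle2\rangle)$ embeds into it. Since $P_2\langle2\rangle$ is injective, also $\Hom(V,P_2\langle2\rangle)=0$, and hence $\Hom(V,W\langle2\rangle)=0$. The space $H^1(W,P_1/V)^*=\Ext^1(P_1/V,W\langle2\rangle)$ is a quotient of the latter.

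The obstructions to deforming a submodule $U$ of $P=P(i,n)$ lie in $\Ext^1(U,P/U)$, which vanishes by the case $P_1=P_2=P$.
\end{proof}

\subsection{Lifting pavings}
We use two well-known constructions. For the first, compare \cite[\S3]{CEFR}.

\begin{lemma}\label{lem:extension}
Let $\eta\colon0\to X\to Y\to Z\to0$ be exact. For $U\in\Gr(Y)$ put $V=U\cap X$, and let $W$ be the image of $U$ in $Z$. Fixing the dimension vectors $\bff$ of $V$ and $\bg$ of $W$ defines an $\alpha$-partition of $\Gr(Y)$, and each piece has a morphism $U\mapsto(V,W)$ to $\Gr_{\bff}(X)\times\Gr_{\bg}(Z)$.

The fiber over $(V,W)$ is non-empty if and only if $\eta$ maps to zero in $\Ext^1(W,X/V)$. The morphism is an affine bundle over any subvariety on which this holds and $\dim\Hom(W,X/V)$ is constant.
\end{lemma}

\begin{proof}
The first assertion follows from the upper semicontinuity of $\dim(U\cap X)_{i,n}$. Split $\eta$ as a sequence of graded vector spaces, and let $c\in C^1(Z,X)$ be the resulting cocycle. The graded subspaces over $(V,W)$ correspond, by taking graphs, to the elements $u\in C^0(W,X/V)$. Such a subspace is a submodule exactly when
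\begin{equation}\label{eq:lift}
d^0u=-\bar c,
\end{equation}
where $\bar c$ is the image of $c$ in $C^1(W,X/V)$. Over a subvariety as in the statement, $d^0$ is a map of vector bundles of constant rank and $\bar c$ is a section of its image.
\end{proof}

\begin{lemma}[Bia{\l}ynicki-Birula]\label{lem:BB}
Let $\CC^*$ act on a smooth quasi-projective variety $X$, and let $X^+$ be the set of points $x$ for which $\lim_{z\to0}z\cdot x$ exists. If $X^+$ is closed and $X^{\CC^*}$ has an affine paving, then $X^+$ has an affine paving.
\end{lemma}

\begin{proof}
The fixed locus is smooth, and the attracting set of each fixed component is a Zariski-locally trivial fibration over it in affine spaces \cite{BB,Hes}. An equivariant embedding into a projective space shows that the attracting sets form an $\alpha$-partition of $X^+$. Over a cell of $X^{\CC^*}$ such a fibration is a vector bundle by \cite{BCW}, hence an affine space.
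\end{proof}

\begin{remark}
Over a path algebra, if $\eta\neq0$ spans $\Ext^1(Z,X)$, the pairs $(V,W)$ that do not lift form a product of two quiver Grassmannians \cite{CEFR}. This fails in the presence of relations, which is why we need a different induction. For example, take the non-split extension of two simples for the quiver $A_2$, and consider flags of length two. Exactly three of the nine pairs of flags do not lift, and they do not form a product. The formula in \cite[Theorem 3.3]{Zhou} excludes only one of them, so it needs to be amended. We use no result of \cite{Zhou}.
\end{remark}

\section{Main Theorem}\label{sec:main}

Fix a vertex $e$ and abbreviate $e_eM$ to $eM$. Let $\Pi'$ be the preprojective algebra of $\Delta'=\Delta\setminus\{e\}$. Its modules are the $\Pi$-modules $N$ with $eN=0$. We write $P'(i,n)$ and $I'(i,n)$ for its indecomposable projective and injective modules.

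\begin{defn}[Projective away from $e$]
A $\Pi$-module $M$ is projective away from $e$ if $\Ext^1(M,S)=0$ for every simple $\Pi'$-module $S$.
\end{defn}

By \eqref{eq:duality} it is equivalent to require $\Ext^1(S,M)=0$ for all such $S$. In that case
\begin{equation}\label{eq:away}
\Ext^1(M,N)=0=\Ext^1(N,M)\qquad\text{for every $\Pi'$-module }N.
\end{equation}
Projective $\Pi$-modules have this property, and it passes to direct summands. Consider the morphism
$$\res\colon\Gr(M)\longrightarrow\{\text{graded subspaces of }eM\},\qquad U\longmapsto eU.$$
For a submodule $U$, let $A(U)$ be the submodule generated by $eU$, and let $B(U)$ be the largest submodule $B$ with $eB=eU$.

\begin{theorem}\label{thm:main1}
Let $M$ be projective away from $e$, and let $U\subseteq U'$ be submodules. Then $B(U')/A(U)$ is projective away from $e$. The module $N=B(U)/A(U)$ is a projective $\Pi'$-module, and the fiber of $\res$ through $U$ is isomorphic to $\Gr(N)$.
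\end{theorem}

\begin{theorem}\label{thm:main2}
Let $M$ be indecomposable and projective away from $e$, with $eM\neq0$. Then $K=M/B(0)$ is indecomposable, and $\Hom(K,S)=\Hom(M,S)$ for every simple module $S$.
\end{theorem}

For projective $M$, the last assertion of Theorem \ref{thm:main1} is a graded form of Nakajima's description of the fibers of partial resolutions \cite{Nak09}. Such fibers are used to compute Euler characteristics in \cite{BGS1}, and Keller--Scherotzke \cite{KS} describe the fibers of $\pi$ in a similar way. We will need the result for modules that are not projective.

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $A=A(U)$ and $B=B(U')$, and let $S$ be a simple $\Pi'$-module. Since $A$ is generated at $e$, we have $H^2(S,A)^*=\Hom(A,S\langle2\rangle)=0$. Since $B$ is maximal, $H^0(S,M/B)=0$. The exact sequences
\begin{gather*}
H^1(S,M)\longrightarrow H^1(S,M/A)\longrightarrow H^2(S,A),\\
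H^0(S,M/B)\longrightarrow H^1(S,B/A)\longrightarrow H^1(S,M/A)
\end{gather*}
now give $\Ext^1(S,B/A)=0$.

If $U=U'$, then $N=B/A$ is a $\Pi'$-module. We have just shown that it is injective over $\Pi'$, so it is projective by (P1). A submodule $U''$ satisfies $eU''=eU$ if and only if $A\subseteq U''\subseteq B$. Hence the closed embedding $\Gr(N)\to\Gr(M)$ has the fiber as its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $B=B(0)$. By \eqref{eq:away} we have $\Ext^1(M,B)=0$, so every endomorphism of $K$ lifts to $M$. A lift of a non-trivial idempotent would be neither nilpotent nor invertible, contrary to Fitting's lemma. Thus $K$ is indecomposable.

Suppose that $g\colon M\to S$ does not vanish on $B$. By Theorem \ref{thm:main1}, $B$ is a projective $\Pi'$-module. It therefore has an indecomposable summand $X$ such that $g|_X\colon X\to S$ is a projective cover over $\Pi'$. As $\Ext^1(M,\rad X)=0$, there is $\tilde g\colon M\to X$ with $g|_X\circ\tilde g=g$. The endomorphism $\tilde g|_X$ of $X$ is surjective on the top, hence invertible. So $X$ is a direct summand of $M$, and $M=X$. This contradicts $eM\neq0$.
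\end{proof}

\section{Application: Dynkin Case}\label{sec:Dynkin}

We first prove part (3) of Theorem \ref{thm:intro}, and then deduce the other two parts.

\begin{theorem}\label{thm:Dynkin}
Let $\Delta$ be a disjoint union of Dynkin diagrams of type $ADE$. For every projective module $P$, the variety $\Gr(P)$ has an affine paving.
\end{theorem}

For connected $\Delta$, we choose as $e$ an end vertex in type $A$, the end of a longest arm in type $D$, and the vertex $r$ in type $E_r$.

\begin{lemma}\label{lem:thin}
We have $\dim P(i,0)_{e,n}\leqslant1$ for all $i$ and $n$, with the single exception $\dim P(4,0)_{8,14}=2$ in type $E_8$.
\end{lemma}

\begin{proof}
By (P2) we have to inspect $P(e,0)$. In type $A$ it has one basis vector at each vertex. In type $D_r$, (P3) gives basis vectors in degrees $k$ and $2r-4-k$ at the vertex of distance $k\leqslant r-3$ from $e$, and one basis vector at each of the two remaining vertices. For type $E$ see Table \ref{table:start}.
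\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dynkin}, assuming Theorem \ref{thm:E8}]
We use induction on the number of vertices. The empty diagram is trivial.

Suppose that $P$ is decomposable. Write $P=P_1\oplus P_2$, where $P_1$ is an indecomposable summand generated in the lowest possible degree. For $V\subseteq P_1$ and $W\subseteq P_2$, Lemma \ref{lem:vanishing} gives $\dim\Hom(W,P_1/V)=\langle W,P_1/V\rangle$. By Lemma \ref{lem:extension}, applied to the split sequence, $\Gr(P)$ has an $\alpha$-partition into affine bundles over the varieties $\Gr_{\bff}(P_1)\times\Gr_{\bg}(P_2)$. We may therefore assume that $\Delta$ is connected and $P=P(i,0)$.

Fix $\bff$. If $\res$ is constant on $\Gr_{\bff}(P)$, then Theorem \ref{thm:main1} identifies $\Gr_{\bff}(P)$ with some $\Gr_{\bg}(N)$, where $N$ is a projective $\Pi'$-module. This is paved by induction. By Lemma \ref{lem:thin}, the dimension vector of $U$ determines $eU$ unless $\Delta=E_8$ and $i=4$.

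In the remaining case, suppose that $U,U'\in\Gr_{\bff}(P)$ satisfy $eU\neq eU'$. Then $U_{8,n}=U'_{8,n}$ for $n\neq14$, while $U_{8,14}$ and $U'_{8,14}$ are distinct lines. The module
$$M=B(U+U')/A(U\cap U')$$
is projective away from $8$ by Theorem \ref{thm:main1}, and $eM=P_{8,14}$. Its submodules correspond to the submodules $U''\subseteq P$ with $U''_{8,n}=U_{8,n}$ for all $n\neq14$. This is a condition on the dimension vector of $U''$. So $\Gr(M)$ is a union of varieties $\Gr_{\bg}(P)$, one of which is $\Gr_{\bff}(P)$. It is smooth by Lemma \ref{lem:vanishing}, and hence paved by Theorem \ref{thm:E8}.
\end{proof}

We recall the facts about quiver varieties that we need, see \cite{Nak98} and \cite[\S\S2--3]{Nak01}. Let $V$ and $W$ be vector spaces graded by the vertices, of dimensions $\bv$ and $\bw$. Consider the tuples $(x,\alpha,\beta)$, where $x$ is a representation of the double quiver on $V$, the maps $\alpha\colon W\to V$ and $\beta\colon V\to W$ respect the vertices, and $\sum_a\varepsilon(a)x_{\bar a}x_a+\alpha\beta=0$. Then $\fM_0(\bv,\bw)$ is their affine quotient by $\prod_i\GL(V_i)$. The variety $\fM(\bv,\bw)$ is the quotient of the set of tuples for which $\ker\beta$ contains no non-zero subrepresentation. It is smooth and quasi-projective, and $\pi$ is projective. The torus $T_{\bw}$ acts through $W$. The group $\CC^*$ scales $(x,\alpha,\beta)$ and contracts $\fM_0(\bv,\bw)$ to $0$. In Dynkin type we have in addition:
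\begin{enumerate}[(N1)]
\item $\fL(\bv,\bw)$ is isomorphic to the variety of all \emph{ungraded} submodules of dimension $\bv$ of the injective module $I_W=\bigoplus_iI(i,0)\otimes W_i$ \cite{Lus,ST,Shi}. The isomorphism takes $(x,0,\beta)$ to the image of the map $V\to I_W$ which sends $y$ to the function $p\mapsto\beta(x_py)$ on paths. It is thus $T_{\bw}$-equivariant, and the $\CC^*$-fixed points correspond to the graded submodules.
\item Every non-empty fiber of $\pi$ is isomorphic to $\fL(\bv',\bw')$ for the same diagram and suitable $\bv',\bw'$ \cite[\S2.6 and \S3.3]{Nak01}. The isomorphism given there is analytic, and it is algebraic because both sides are projective.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Part (3) is Theorem \ref{thm:Dynkin}. For (2), the closure of $A$ is diagonalizable, so $X=\fM(\bv,\bw)^A$ is smooth. It is stable under $\CC^*$. Since $\pi$ is proper and $\CC^*$ contracts the affine variety $\fM_0(\bv,\bw)$, every point of $X$ has a limit for $z\to0$. For the same reason, the points with a limit for $z\to\infty$ form the closed subset $\fL(\bv,\bw)^A$.

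Let $A'$ be the image of $A$ in $T_{\bw}$, and let $W=\bigoplus_\chi W_\chi$ be the decomposition into its weight spaces. The groups $A$ and $\CC^*$ generate $A'\times\CC^*$. By (N1), $X^{\CC^*}$ is therefore a union of connected components of $\prod_\chi\Gr(I_{W_\chi})$. This product is paved by (P1) and Theorem \ref{thm:Dynkin}. Lemma \ref{lem:BB}, applied to the action and to its inverse, proves (2). Part (1) follows from the case $A=\{1\}$ and (N2).
\end{proof}

\begin{remark}\label{rem:consequences}
(a) In Dynkin type the Weyl group permutes the stability chambers transitively. By the reflection isomorphisms \cite{Maf}, the quiver variety $\fM_\theta(\bv,\bw)$ is thus paved for every generic stability parameter $\theta$.

(b) Up to normalization, the coefficients of the $q,t$-characters of standard modules are the Poincar\'e polynomials of the varieties $\fL^\bullet$ \cite{Nak04}. By Theorem \ref{thm:intro} they count cells by dimension.

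(c) Let $Q$ be an orientation of $\Delta$, and choose integers $\xi_i$ with $\xi_j=\xi_i+1$ for every arrow $i\to j$. Every representation $M$ of $Q$ has the form $(P_{i,\xi_i})_i$ for a projective module $P$ supported where $n\equiv\xi_i\bmod 2$, by Happel's description of the derived category (see \cite{KS}). Subrepresentations of $M$ correspond to the submodules $U$ with $U_{i,n}=0$ for $n<\xi_i$ and $U_{i,n}=P_{i,n}$ for $n>\xi_i$. So Theorem \ref{thm:Dynkin} contains the paving theorem of \cite{CEFR} for Dynkin quivers.
\end{remark}

\section{Affine paving for the branch vertex of \texorpdfstring{$E_8$}{E8}}\label{sec:E8}

In this section $\Delta=E_8$ and $e=8$, so $\Delta'=E_7$ has Coxeter number $18$. Theorem \ref{thm:Dynkin} is available for $\Pi'$, because its proof in type $E_7$ does not use the following result.

\begin{theorem}\label{thm:E8}
Let $M$ be projective away from $8$. Assume that $eM$ lies in a single degree and has dimension at most $2$, and that $\Gr(M)$ is smooth. Then $\Gr(M)$ has an affine paving.
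\end{theorem}

We begin with two reductions. If $M=M_1\oplus M_2$, let $\CC^*$ scale $M_1$. The fixed locus $\Gr(M_1)\times\Gr(M_2)$ is smooth, so both summands satisfy the hypotheses. By Lemma \ref{lem:BB} and induction on $\dim M$, it is enough to treat indecomposable modules. If $\dim eM\leqslant1$, then $\res$ takes finitely many values, and its fibers are paved by Theorem \ref{thm:main1}. After a shift of the grading, we can therefore assume for the rest of this section:
\begin{center}
$M$ is indecomposable, and $H:=eM=M_{8,17}$ has dimension $2$.
\end{center}

We will see that $\res$ has three special fibers over the projective line $\mathbb{P}(H)$. After removing one of them, the family of $\Pi'$-modules describing the fibers becomes a direct sum of two families, each of which degenerates at only one point. This provides torus actions over the affine line.

\subsection{Three lines}
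Let $L=P'(7,0)=I'(7,16)$. This module is thin by Table \ref{table:start}. Let $\Omega$ be the set of the $27$ pairs $(j,n)$ with $L_{j,n}\neq0$. We give $\Omega$ the partial order generated by $(j,n)<(k,n+1)$ for $j\sim k$.

\begin{lemma}\label{lem:poset}\
\begin{enumerate}[(1)]
\item If $(j,n),(k,n+1)\in\Omega$ and $j\sim k$, then the arrow $L_{j,n}\to L_{k,n+1}$ is an isomorphism.
\item The only three pairwise incomparable elements of $\Omega$ are $(7,8)$, $(5,8)$ and $(2,8)$. Every element of smaller degree lies below two of them, and every element of larger degree lies above two of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $L$ is projective, $L_{k,n+1}$ is the cokernel of $L_{k,n-1}\to\bigoplus_{j\sim k}L_{j,n}$. By (P3) there are two cases. Either $L_{k,n-1}=0$ and the sum has one non-zero term, or $L_{k,n-1}\neq0$ and the sum has two. In the second case both components of the map are non-zero, by induction on $n$. In both cases each non-zero term maps isomorphically onto the cokernel.

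(2) The elements of degree at most $7$ form the two chains
\begin{gather*}
(7,0)<(6,1)<(5,2)<(4,3)<(2,4)<(4,5)<(5,6)<(6,7),\\
(3,4)<(1,5)<(3,6)<(4,7).
\end{gather*}
The elements of degree at least $9$ form their mirror images under $n\mapsto16-n$. The first chain is joined to its mirror image by either of $(7,8)$ and $(5,8)$, and the second by either of $(5,8)$ and $(2,8)$. This proves the last assertion. It also shows that $\Omega$ becomes a union of two chains when any one element of degree $8$ is deleted. So three pairwise incomparable elements must include all three elements of degree $8$.
\end{proof}

The quotient $M/M_{\geqslant17}$ is a $\Pi'$-module. Since $L=I'(7,16)$, the arrow $M_{7,16}\to H$ extends uniquely to a homomorphism $M\to L\otimes H$. Write its image as
$$\bigoplus_{p\in\Omega}L_p\otimes H_p,\qquad H_p\subseteq H.$$
By Lemma \ref{lem:poset}(1), $p\leqslant p'$ implies $H_p\subseteq H_{p'}$.

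For a subspace $t\subseteq H$, let $A_t$ be the submodule generated by $t$. Let $B_t$ be the largest submodule with $eB_t=t$, and put $K_t=M/B_t$. A homogeneous element of degree at most $16$ lies in $B_t$ if and only if its image in $L\otimes H/t$ generates a submodule with zero component at $(7,16)$. That component is the socle, so this happens if and only if the image is zero. All components of $M_{\geqslant17}$ other than $H$ lie in $B_t$. Hence
\begin{equation}\label{eq:Kt}
(K_t)_{8,17}=H/t,\qquad(K_t)_p=L_p\otimes(H_p+t)/t\quad(p\in\Omega),
\end{equation}
and all other components of $K_t$ vanish. The arrows of $K_t$ are induced by those of $L$, together with the inclusion $(K_t)_{7,16}\subseteq H/t$.

\begin{lemma}\label{lem:threelines}
The subspaces $t_i:=H_{(i,8)}$, for $i=7,5,2$, are three distinct lines. We have $H_p=0$ in degrees $\leqslant7$ and $H_p=H$ in degrees $\geqslant9$. The top of $M$ is $S(7,8)\oplus S(5,8)\oplus S(2,8)$.
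\end{lemma}

\begin{proof}
If at most two distinct lines occurred among the $H_p$, some idempotent of rank one on $H$ would preserve all $H_p$. By \eqref{eq:Kt} it would decompose $K_0$, contrary to Theorem \ref{thm:main2}. So three distinct lines occur, necessarily at pairwise incomparable elements of $\Omega$. The first two assertions now follow from Lemma \ref{lem:poset}(2). They show that $K_0$ is generated by its component of degree $8$. By Theorem \ref{thm:main2}, $M$ and $K_0$ have the same top.
\end{proof}

\subsection{The family over the affine line}
For a line $t\subset H$, the fiber $\res^{-1}(t)$ is $\Gr(N_t)$, where $N_t=B_t/A_t$ is a projective $\Pi'$-module. Put
$$D=\mathbb{P}(H)\setminus\{t_5\}\cong\Aff^1.$$
The vertices $7$ and $2$ are leaves of $E_7$. We denote their neighbors by $7^+=6$ and $2^+=4$.

\begin{lemma}\label{lem:fibers}
For $t\in D$ we have $N_t\cong F_7(t)\oplus F_2(t)$, where
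$$F_i(t)=\begin{cases}P'(i^+,9),&t\neq t_i,\\ P'(i,8)\oplus P'(i,10),&t=t_i.\end{cases}$$
\end{lemma}

\begin{proof}
Let $S=S(j,n)$ with $j\neq8$. The multiplicity of $P'(j,n)$ in $N_t$ is
$$m_{j,n}=\dim\Hom(N_t,S)=\dim\Hom(B_t,S).$$
Since $\Ext^1(M,S)=0$, the sequence
$$0\to\Hom(K_t,S)\to\Hom(M,S)\to\Hom(B_t,S)\to\Ext^1(K_t,S)\to0$$
is exact. Moreover $H^2(K_t,S)^*=\Hom(S,K_t\langle2\rangle)=0$ by the maximality of $B_t$. Therefore
$$m_{j,n}=\dim\Hom(M,S)-\langle K_t,S\rangle.$$

For $i=7,5,2$, let $k_i=1$ if $t\neq t_i$ and $k_i=0$ if $t=t_i$. By \eqref{eq:Kt} and Lemma \ref{lem:threelines}, $K_t$ has dimension $k_i$ at $(i,8)$. It has dimension $1$ at $(8,17)$ and at every $p\in\Omega$ of degree $\geqslant9$, and it is zero elsewhere. We evaluate \eqref{eq:euler}. For $n\leqslant7$ and $n\geqslant19$ all terms vanish. For $11\leqslant n\leqslant17$ the result is zero by (P3) for $L$. For $n=18$ the contributions of $(7,16)$ and $(8,17)$ cancel. For $n=8,9,10$, Table \ref{table:start} gives
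$$m_{i,8}=m_{i,10}=1-k_i\quad(i=7,5,2),\qquad m_{6,9}=k_7+k_5-1,\qquad m_{4,9}=k_5+k_2-1,$$
and all other multiplicities vanish. On $D$ we have $k_5=1$.
\end{proof}

The dimension of $N_t$ jumps at $t_7$ and $t_2$, but only in degrees $8$ and $26$. We remove these degrees and set
$$\cN_t=(N_t)_{\geqslant9}/(N_t)_{\geqslant26},\qquad X_i=P'(i,10)/\soc P'(i,10),\qquad Z_i=\rad P'(i,8)\qquad(i=7,2).$$
By a family of modules over $D$ we mean a graded vector bundle with an $\mathcal{O}_D$-linear action of $\Pi'$.

\begin{lemma}\label{lem:splitting}
The modules $\cN_t$ form a family $\cN$ over $D$, and $\cN\cong\cN^{(7)}\oplus\cN^{(2)}$. Here $\cN^{(i)}$ is the extension of the constant family $Z_i$ by the constant family $X_i$ defined by $\gamma_i(t)c_i$, where $c_i\in C^1(Z_i,X_i)$ is a fixed cocycle and $\gamma_i$ is a polynomial on $D$ whose zero set is $\{t_i\}$.
\end{lemma}

\begin{proof}
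\emph{Step 1: the fibers.} Since $i$ is a leaf, the relation at $i$ gives an exact sequence $P'(i,10)\to P'(i^+,9)\to Z_i\to0$. The first map kills the socle, which lies in degree $26$. By (P2) and (P3), the dimension vectors of $X_i$ and $Z_i$ add up to that of $P'(i^+,9)$. Hence
$$0\longrightarrow X_i\longrightarrow P'(i^+,9)\longrightarrow Z_i\longrightarrow0$$
is exact. It does not split, because the middle term is indecomposable. By Lemma \ref{lem:fibers}, each $\cN_t$ is therefore the middle term of a direct sum of two sequences
\begin{equation}\label{eq:fiberseq}
0\longrightarrow X_i\longrightarrow\overline F_i(t)\longrightarrow Z_i\longrightarrow0\qquad(i=7,2),
\end{equation}
and the sequence with index $i$ splits exactly when $t=t_i$. In particular the dimension vector of $\cN_t$ is constant.

In degrees $9,\ldots,25$, the spaces $B_t$ are the kernels of a map of vector bundles over $D$, of constant rank by \eqref{eq:Kt} and Lemma \ref{lem:threelines}. The spaces $A_t$ are the images of the map of vector bundles $P(8,17)\otimes t\to M$. Its rank in these degrees is constant too, since $\dim B_t$ and $\dim\cN_t$ are. So the $\cN_t$ form a family.

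\emph{Step 2: a global extension.} In degree $10$, the module $Z_7$ is supported at the vertex $5$, and $Z_2$ at the vertices $3$ and $5$. By (P1) and (P2), the same holds for $X_7$ and $X_2$ in degree $24$. Thus, for $i=7,2$, the space $(\cN_t)_{i,10}$ is the line that generates $X_i$, and $(\cN_t)_{i,24}$ is a line mapping isomorphically onto the socle of $Z_i$.

Trivialize these four line bundles over $D\cong\Aff^1$. By the universal properties of $P'(i,10)$ and of $I'(i,24)=P'(i,8)$, the trivializations define maps of families $P'(i,10)\to\cN\to P'(i,8)$. As $\cN$ lives in degrees $9,\ldots,25$, we obtain
$$0\longrightarrow(X_7\oplus X_2)\otimes\mathcal{O}_D\longrightarrow\cN\longrightarrow(Z_7\oplus Z_2)\otimes\mathcal{O}_D\longrightarrow0.$$
In each fiber these maps agree with those of \eqref{eq:fiberseq}, up to non-zero scalars on the four summands $X_i$ and $Z_i$. So the sequence is exact.

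\emph{Step 3: the extension class.} We work over $\Pi'$. Split the sequence as a sequence of graded vector bundles. This gives a cocycle $c(t)\in\bigoplus_{i,j}C^1(Z_i,X_j)$ which is polynomial in $t$. In each of the four summands, fix a complement to the coboundaries inside the cocycles. After a polynomial change of the splitting, $c(t)$ lies in the sum of these complements. By \eqref{eq:fiberseq}, its components with $i\neq j$ vanish for all $t$, and its component $(i,i)$ vanishes exactly at $t_i$.

It remains to see that $\dim\Ext^1(Z_i,X_i)=1$. Put $Q=P'(i,10)$. By \eqref{eq:duality}, the dual space is
$$\Ext^1(Q/\soc Q,\rad Q)=\operatorname{coker}\big(\Hom(Q,\rad Q)\to\Hom(\soc Q,\rad Q)\big).$$
The source of this map is $(\rad Q)_{i,10}=0$, and the target is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E8}]
All fibers of $\res$ are paved, by Theorem \ref{thm:main1} and Theorem \ref{thm:Dynkin} for $E_7$. So we only need to consider those $\Gr_{\bff}(M)$ on which $\res$ takes infinitely many values. Such a variety contains a point $U$ lying over a line $t\notin\{t_7,t_5,t_2\}$. By Lemma \ref{lem:fibers}, $N_t$ lives in degrees $9,\ldots,25$. We also have $A_t\subseteq M_{\geqslant17}$ and $M_{\geqslant18}\subseteq B_t$. It follows that $U$ belongs to
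$$\cX=\{U\in\Gr(M)\mid M_{\geqslant26}\subseteq U\subseteq M_{\geqslant9},\ \dim U_{8,17}=1\}.$$
These conditions depend only on the dimension vector. Hence $\cX$ is open and closed in $\Gr(M)$, it is smooth, and it suffices to pave $\cX$.

The fiber of $\cX$ over $t_5$ is closed and paved. Its complement $\cX^\circ$ is the variety of pairs $(t,U')$ with $t\in D$ and $U'\in\Gr(\cN_t)$. Let $\cY_i\to D$ be the corresponding variety for the family $\cN^{(i)}$. Let $\CC^*$ act on $\cX^\circ$ by scaling the summand $\cN^{(7)}$. All limits exist, since $\cX^\circ$ is proper over $D$ and the action on $D$ is trivial. By Lemma \ref{lem:BB}, it is enough to pave the fixed locus
$$\cY_7\times_D\cY_2.$$

We first pave $\cY_2$. It is isomorphic to the open and closed part of the fixed locus where the first submodule is zero, so it is smooth. Choose a coordinate $s$ on $D$ with $\gamma_2=s^k$, where $k\geqslant1$. Let $z\in\CC^*$ act on $D$ by $s\mapsto zs$, on $X_2$ by the scalar $z^k$, and trivially on $Z_2$. This carries the module $\cN^{(2)}_s$ isomorphically to $\cN^{(2)}_{zs}$, so it defines an action on $\cY_2$. All limits for $z\to0$ exist by properness over $D$. The fixed locus is $\Gr(X_2)\times\Gr(Z_2)$, a union of connected components of the paved variety $\Gr(P'(2,10))\times\Gr(P'(2,8))$. By Lemma \ref{lem:BB}, $\cY_2$ is paved. Its fiber over $t_7$ is $\Gr(P'(4,9))$, which is paved as well.

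We turn to $\cY_7$. The modules $X_7$ and $Z_7$ are thin, so their submodules are determined by their dimension vectors. As in Lemma \ref{lem:extension}, $\cY_7$ has an $\alpha$-partition indexed by the finitely many pairs of submodules $V\subseteq X_7$ and $W\subseteq Z_7$. By \eqref{eq:lift}, the piece belonging to $(V,W)$ is
$$\{(t,u)\in D\times C^0(W,X_7/V)\mid d^0u=-\gamma_7(t)\,\bar c_7\},$$
where $d^0$ and $\bar c_7$ do not depend on $t$. Put $E=\Hom(W,X_7/V)$. If $\bar c_7=d^0u_0$ for some $u_0$, then $(t,u)\mapsto(t,u+\gamma_7(t)u_0)$ identifies the piece with $D\times E$. Otherwise the piece is $\{t_7\}\times E$.

Consequently $\cY_7\times_D\cY_2$ has an $\alpha$-partition into varieties of the form $E\times\cY_2$ and $E\times\Gr(P'(4,9))$, with $E$ a vector space. All of these are paved.
\end{proof}

This completes the proofs of Theorems \ref{thm:Dynkin} and \ref{thm:intro}.

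\section{Application: Affine Case}\label{sec:affine}

For an affine diagram the graded components of the projective modules have unbounded dimension, so Lemma \ref{lem:thin} has no analogue. At an extending vertex, the McKay correspondence identifies the projective module with the ring $R=\CC[x,y]$. We filter it by the powers of a semi-invariant. For the trivial group this is the classical stratification of ideals by their traces along a line, compare \cite{ES}. In this section modules are graded $\Gamma$-equivariant $R$-modules, and $\Hom$ and $\Ext^1$ without a subscript refer to this category.

\begin{lemma}\label{lem:semiinv}
If $\Gamma$ is not binary icosahedral, there is a reduced homogeneous semi-invariant $f\in R$ of positive degree such that every graded component of $R/fR$ is a multiplicity-free representation of $\Gamma$.
\end{lemma}

\begin{proof}
There is a cyclic subgroup $C\subseteq\Gamma$ to which every irreducible representation restricts without multiplicities. If $\Gamma$ is cyclic, take $C=\Gamma$. If $\Gamma$ is binary dihedral, take a cyclic subgroup of index two.

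For the binary tetrahedral group take $C$ of order $6$. Up to characters, the irreducible representations are $\operatorname{Sym}^k\CC^2$ with $k\leqslant2$, and the weights of each are distinct modulo $6$. For the binary octahedral group take $C$ of order $8$. Up to characters, the irreducible representations are $\operatorname{Sym}^k\CC^2$ with $k\leqslant3$, whose weights are distinct modulo $8$, and the two-dimensional representation of the quotient $S_3$. On the latter a generator of $C$ acts as a transposition, with eigenvalues $\pm1$.

Choose a line stable under $C$, with stabilizer $C'\supseteq C$, and let $f$ be the reduced equation of its $\Gamma$-orbit. Restriction to the lines of the orbit embeds each graded component of $R/fR$ into a representation induced from a character of $C'$. This is multiplicity-free by Frobenius reciprocity.
\end{proof}

\begin{theorem}\label{thm:affine}
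If $\Gamma$ is not binary icosahedral, the variety of homogeneous $\Gamma$-stable ideals of colength $n$ in $R$ has an affine paving.
\end{theorem}

\begin{proof}
Take $f$ as in Lemma \ref{lem:semiinv}, and put $R^{(k)}=f^kR/f^{k+1}R$. A submodule of $R^{(k)}$ is determined by its graded character. For an ideal $U$, let $W_k\subseteq R^{(k)}$ be the image of $U\cap f^kR$. A homogeneous ideal of colength $n$ contains $f^nR$, so only finitely many sequences $(W_k)$ occur. Fixing the sequence amounts to fixing the graded characters of all $U\cap f^kR$. By semicontinuity this defines an $\alpha$-partition. We show that its pieces are affine spaces.

Fix a sequence that occurs. Let $\cC_k$ be the variety of submodules between $f^nR$ and $f^kR$ which induce $W_k,W_{k+1},\ldots$. Then $\cC_n$ is a point and $\cC_0$ is the piece in question. It suffices to show that
$$\cC_k\longrightarrow\cC_{k+1},\qquad U\longmapsto V=U\cap f^{k+1}R,$$
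is an affine bundle. Lemma \ref{lem:extension} holds with the same proof for the sequence $0\to f^{k+1}R\to f^kR\to R^{(k)}\to0$, because $Q=f^{k+1}R/V$ is finite-dimensional and so only finitely many degrees are involved. We must therefore show that neither $\dim\Hom(W_k,Q)$ nor the vanishing of the obstruction in $\Ext^1(W_k,Q)$ depends on $V\in\cC_{k+1}$.

The module $W_k$ has no non-zero submodule of finite length. It therefore has a resolution $0\to F_1\to F_0\to W_k\to0$ by modules that are free over $R$. The functor $\Ext^1_R(W_k,-)$ is thus right exact, and it is killed by $f$ since $fW_k=0$. Taking invariants of degree zero, we obtain an isomorphism
$$\Ext^1(W_k,Q)\xrightarrow{\ \sim\ }\Ext^1(W_k,Q/fQ)=\Ext^1(W_k,R^{(k+1)}/W_{k+1}).$$
The right-hand side does not depend on $V$. Neither does the image of the obstruction, which is induced by the extension $f^kR/f^{k+2}R$ of $R^{(k)}$ by $R^{(k+1)}$. It vanishes because $\cC_k$ is non-empty. Finally,
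$$\dim\Hom(W_k,Q)-\dim\Ext^1(W_k,Q)=\dim\Hom(F_0,Q)-\dim\Hom(F_1,Q)$$
depends only on the graded character of $Q$, which is constant on $\cC_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introaffine}]
The variety $\Hilb^n(\CC^2)^\Gamma$ is smooth and quasi-projective. Under the dilations contracting $\CC^2$ every point has a limit, by properness of the Hilbert--Chow morphism. The fixed points are the homogeneous ideals. The first assertion follows from Theorem \ref{thm:affine} and Lemma \ref{lem:BB}.

Extending vertices correspond to characters of $\Gamma$. If $\bw$ is the unit vector at such a vertex, then, after a twist by the character, $\fM(\bv,\bw)$ is a union of components of some $\Hilb^n(\CC^2)^\Gamma$, with $\CC^*$ acting by dilations. For general $\bw$ supported on extending vertices, $\fM(\bv,\bw)^{T_{\bw}}$ is a disjoint union of products of such varieties \cite[\S3]{NakTensor}. So the fixed locus of $T_{\bw}\times\CC^*$ is paved by Theorem \ref{thm:affine}. Lemma \ref{lem:BB}, for a generic one-parameter subgroup of $T_{\bw}$, paves the smooth projective variety $\fM(\bv,\bw)^{\CC^*}$. Applying it again to the action of $\CC^*$ and to its inverse, we obtain pavings of $\fM(\bv,\bw)$ and $\fL(\bv,\bw)$.
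\end{proof}

Lemma \ref{lem:semiinv} fails for the binary icosahedral group, whose six-dimensional representation has a repeated weight on every cyclic subgroup. The modules $W_k$ can then vary continuously, and our argument does not apply. We leave this group open, as well as framings at non-extending vertices of $\tilde D$ and $\tilde E$. The conjecture of \cite{Zhou} on flag varieties of affine quivers is also not settled by our methods.

\end{document}
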